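\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Fast propagation in finite populations: reaction-diffusion equations with Wright-Fisher noise and arbitrary initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-time behavior of one-dimensional reaction-diffusion equations with Wright-Fisher noise, for arbitrary initial conditions $u_0$ and for every Lipschitz reaction under which the state $1$ invades the state $0$. This includes all monostable reactions, at any noise level. Up to an exponentially small error, the probability that a point $x$ is still empty at time $t$ is the extinction probability of the initial population lying within distance $(v\pm\eps)t$ of $x$, where $v$ is the front speed. For sparse populations of any total mass $m$, the extinction probability is $e^{-(\kappa+o(1))m}$. We deduce a necessary and sufficient condition for acceleration, which does not depend on the reaction: for monotone data, it is $x\,u_0(x)\to+\infty$. We then locate the level sets. Arbitrarily weak noise thus suppresses the acceleration of KPP fronts found by Hamel and Roques whenever the tail of $u_0$ is integrable, and it makes bistable fronts accelerate when the tail is heavier than $1/x$.
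\end{abstract}

\section{Introduction}\label{intro}

This paper is about propagation in the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
u_t=u_{xx}+f(u)+\sigma\sqrt{u(1-u)}\,\dot W,\quad t>0,\ x\in\R,\vspace{4pt}\\
u(0,x)=u_0(x),\quad x\in\R,
\end{array}\right.
\end{equation}
where $\dot W$ is a space-time white noise and $\sigma>0$. This is the classical model for the frequency $u$ of an invading type in a population of finite density, of order $\sigma^{-2}$ \cite{sh,mt95}. When $\sigma=0$ and $f$ is of the Fisher-KPP type, Hamel and Roques \cite{hr} proved that any tail heavier than all exponentials makes the level sets accelerate. Their mechanism is the amplification of arbitrarily small densities, so one would like to know what remains of it in a finite population. We answer this question for every $\sigma>0$ and every initial condition. Acceleration persists, but its threshold, its rate and its mechanism are all different, and the KPP condition plays no role in it.

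Our assumptions are as follows. The initial condition is any measurable function $u_0:\R\to[0,1]$, and
\begin{equation}\label{hypf}
f:[0,1]\to\R\ \hbox{ is Lipschitz continuous},\qquad f(0)=f(1)=0.
\end{equation}
Problem (\ref{eq}) then has a $[0,1]$-valued weak solution, which is unique in law \cite[Theorem~1.1]{kt}. Its edges are
$$L(t)=\inf\{x:\ u(t,x)<1\},\qquad R(t)=\sup\{x:\ u(t,x)>0\}.$$
When $u_0=\one_{(-\infty,0]}$, they are finite, and $L(t)/t$ and $R(t)/t$ converge almost surely to constants $v_-\le v_+$. This is \cite[Theorem~1.1]{mmr}, applied to $u$ and to $1-u(t,-x)$. We assume that the state $1$ invades the state $0$, in the sense that
\begin{equation}\label{inv}
v_->0.
\end{equation}
This condition is met in the usual situations.

\begin{prop}\label{pinv}
Under $(\ref{hypf})$, condition $(\ref{inv})$ holds in each of the following cases:\par
$a)$ $f\ge0$, $f\not\equiv0$, and $\sigma>0$ is arbitrary;\par
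$b)$ $f(s)+f(1-s)$ is nonnegative and not identically zero, and $\sigma$ is large;\par
$c)$ $f$ is $C^1$ and bistable, with $f'(0)<0$, $f'(1)<0$ and $\int_0^1f>0$, and $\sigma$ is small.
\end{prop}

Let us recall what is known. For $\sigma=0$ and KPP reactions, exponentially bounded data lead to finite speeds \cite{br}. For regular slowly decaying data, the level sets are located by the relation $u_0(x)\approx e^{-f'(0)t}$, they can move arbitrarily fast, and the profile becomes flat \cite{hr}. These results were sharpened and extended to heterogeneous media in \cite{he,lxz}. The deterministic threshold for acceleration is very sensitive to the behavior of $f$ near $0$ \cite{al,bcz}, and bistable fronts never accelerate \cite{fm}.

For $\sigma>0$, the theory of propagation has been built for data with a bounded interface between $1$ and $0$. Random traveling waves were constructed in \cite{ms}, and the existence of a speed was proved in \cite{cd,mmr}. The speed was estimated for weak noise in \cite{mmq,bms} and for strong noise in \cite{mmr}, and the fluctuations of pushed fronts were studied in \cite{efhp}. It is also known, for related equations, that noise can instantly cut off a light tail \cite{hky}. As far as we know, the large-time behavior of (\ref{eq}) with slowly decaying data has not been determined before, even for $f(u)=u(1-u)$.

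Our first result covers all initial conditions at once. For an integrable function $\vp:\R\to[0,1]$, write $|\vp|=\int_\R\vp$ and let
$$h(\vp)=\PP\big(\hbox{the solution with initial condition $\vp$ vanishes identically in finite time}\big).$$
Given $\eps>0$, we say that a point $x$ is {\sl vacant} at time $t$ if $u=0$ on $[t/2,t]\times[x-\eps t/4,x+\eps t/4]$. We say that it is {\sl occupied} at time $t$ if $u=1$ on $[t,+\infty)\times[x-\eps t/4,x+\eps t/4]$. For $B\subset\R$, we set $B_r=B+[-r,r]$.

\begin{theo}\label{th1}
Assume $(\ref{hypf})$ and $(\ref{inv})$. Then $v_-=v_+=:v$. For each $\eps\in(0,v)$ there are $c,C>0$ such that, for every initial condition $u_0$, every $t>0$ and every set $B\subset\R$ with $k$ points,
$$\begin{array}{rcl}
h\big(u_0\one_{B_{(v+\eps)t}}\big)-Cke^{-ct}&\le&\PP\big(\hbox{all points of $B$ are vacant at time $t$}\big)\vspace{5pt}\\
&\le&\PP\big(\hbox{no point of $B$ is occupied at time $t$}\big)\vspace{5pt}\\
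&\le&h\big(u_0\one_{B_{(v-\eps)t}}\big)+Cke^{-ct}.
\end{array}$$
\end{theo}

The large-scale law of the solution is thus governed by the functional $h$, which the next theorem evaluates.

\begin{theo}\label{th2}
Assume $(\ref{hypf})$ and $(\ref{inv})$.\par
$a)$ There are $\theta\ge\theta_0>0$ such that $\theta_0|\vp|\le-\ln h(\vp)\le\theta|\vp|$ for all integrable $\vp$.\par
$b)$ There is $\kappa\in(0,+\infty)$ with the following property: for each $\delta>0$, there is $\eta>0$ such that
$$(\kappa-\delta)|\vp|\le-\ln h(\vp)\le(\kappa+\delta)|\vp|\quad\hbox{for all integrable }\vp\le\eta.$$
\end{theo}

No regularity of $\vp$ and no bound on its mass is required in part~b). For the logistic reaction $f(s)=f'(0)s(1-s)$, one has exactly $h(\vp)=e^{-\kappa|\vp|}$ with $\kappa=2f'(0)/\sigma^2$. This is a form of Maruyama's classical invariance principle \cite{ma}. For general $f$ no such identity is available, and the existence of $\kappa$ is one of the main points of the proof.

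Together, the two theorems say that a tail $u_0$ acts as a Poisson process of founders with intensity $\kappa u_0(x)\,dx$. Each founder creates a colony, on which $u$ is exactly $1$ and which grows at speed $v$. This is the nucleation and growth picture of Kolmogorov \cite{ko}, in place of the flat profile of the deterministic theory.

We now turn to the level sets $E_\lambda(t)=\{x\ge0:\ u(t,x)=\lambda\}$, for $0<\lambda<1$. We only look at $x\ge0$, since holes may remain far to the left unless $u_0=1$ there. Set
$$X(t)=\inf\{x\ge0:\ u(t,x)<1\},\qquad Y(t)=\inf\{x\ge0:\ u(t,x)=0\}.$$
When $X(t)>0$, one has $X(t)\le\inf E_\lambda(t)\le Y(t)$ and $E_\lambda(t)\subset[X(t),R(t)]$ for all $\lambda$.

\begin{theo}\label{th3}
Assume $(\ref{hypf})$ and $(\ref{inv})$.\par
$a)$ If $\int_{-\infty}^0u_0=+\infty$ and $\int_0^{+\infty}u_0<+\infty$, then $X(t)/t\to v$ and $R(t)/t\to v$ almost surely.\par
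$b)$ If $\int_0^{+\infty}u_0=+\infty$, then, for each $t>0$, $R(t)=+\infty$ almost surely.\par
$c)$ One has $X(t)/t\to+\infty$ in probability if and only if
\begin{equation}\label{crit}
\int_x^{(1+\delta)x}u_0\to+\infty\ \hbox{ as }x\to+\infty,\quad\hbox{for every }\delta>0.
\end{equation}
The same holds for $Y(t)/t$.\par
$d)$ If $x\,u_0(x)\to a\in(0,+\infty)$ as $x\to+\infty$, then $X(t)/t$ and $Y(t)/t$ converge in law to
$$Z=\inf\{z>0:\ z\notin\mathcal P+[-v,v]\},$$
where $\mathcal P$ is a Poisson process on $(0,+\infty)$ with intensity $\kappa a\,dy/y$.
\end{theo}

Condition (\ref{crit}) involves neither $f$ nor $\sigma$. For nonincreasing $u_0$, it reads $x\,u_0(x)\to+\infty$. At the threshold, part~d) shows that the average speed stays random forever. Beyond the threshold, the position becomes deterministic again.

\begin{theo}\label{th4}
Assume $(\ref{hypf})$ and $(\ref{inv})$. Suppose that $u_0$ is nonincreasing for large $x$, and that $u_0(x)\to0$ and $x\,u_0(x)\to+\infty$ as $x\to+\infty$. Define
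$$\xi(t)=\inf\big\{x>0:\ x\ge t\,e^{2\kappa v\,t\,u_0(x)}\big\}.$$
Then, for each $\eps\in(0,1)$, with probability tending to $1$ as $t\to+\infty$,
\begin{equation}\label{loc}
(1-\eps)\,\xi((1-\eps)t)\le X(t)\le Y(t)\le(1+\eps)\,\xi((1+\eps)t).
\end{equation}
If moreover $u_0(x)\ge x^{-\alpha}$ for large $x$, for some $\alpha<1$, then almost surely $(\ref{loc})$ holds for all large $t$.
\end{theo}

In particular, the motion cannot be made arbitrarily fast, contrary to \cite[Corollary~1.2]{hr}.

\begin{cor}\label{cor}
Assume $(\ref{hypf})$ and $(\ref{inv})$. If $u_0(x)\to0$ as $x\to+\infty$, then $Y(t)\le e^{o(t)}$ almost surely.
\end{cor}

Let us apply these results to the four families considered in \cite{hr}, taking $u_0$ nonincreasing. For $u_0\sim Ce^{-\alpha x/\ln x}$, and for $u_0\sim Ce^{-\beta x^\alpha}$ with $0<\alpha<1$, the deterministic KPP level sets move like $t\ln t$ and $t^{1/\alpha}$. With noise, they move at the speed $v$. For $u_0\sim Cx^{-\alpha}$, the deterministic level sets move exponentially fast for every $\alpha>0$. With noise, the speed is $v$ if $\alpha>1$, it is random if $\alpha=1$, and
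$$X(t)\sim Y(t)\sim\Big(\frac{2\kappa vC\alpha}{1-\alpha}\,\frac{t}{\ln t}\Big)^{1/\alpha}\quad\hbox{almost surely, if }\alpha<1.$$
For $u_0\sim C(\ln x)^{-\alpha}$, the doubly exponential motion is replaced by
$$\ln X(t)\sim\ln Y(t)\sim(2\kappa vC\,t)^{1/(1+\alpha)}\quad\hbox{almost surely}.$$
By Proposition~\ref{pinv}~c), these formulas also hold for bistable reactions with weak noise. In that case the noise creates the acceleration. All our results are for fixed $\sigma$, and we do not study the crossover to the deterministic regime as $\sigma\to0$.

\medskip\noindent{\bf Outline of the paper.} Section~\ref{sec2} contains comparison principles and a local extinction estimate. Theorem~\ref{th1} is proved in Section~\ref{sec3}, and Theorem~\ref{th2} in Section~\ref{sec4}. The level sets are studied in Section~\ref{sec5}. Proposition~\ref{pinv} is proved in Section~\ref{sec6}.

\section{Comparison and local extinction}\label{sec2}

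This section only uses (\ref{hypf}). Let $\U$ be the set of measurable functions $\R\to[0,1]$, with the weak-$*$ topology of $L^\infty$; it is compact and metrizable. Let $G_t$ be the heat kernel of $\partial_{xx}$, and $\langle\vp,\chi\rangle=\int\vp\chi$. We set
$$K=2\,{\rm Lip}(f),\qquad V=K+1,\qquad\theta=2K/\sigma^2.$$
Unless otherwise stated, the constants $c,C>0$ do not depend on the initial condition.

We call {\sl admissible} an adapted $[0,1]$-valued process $w$, continuous on $(0,+\infty)\times\R$ and starting from some $w_0\in\U$, such that for all $\chi\in C_c^\infty(\R)$,
\begin{equation}\label{mp}
\langle w(t),\chi\rangle-\langle w_0,\chi\rangle-\int_0^t\big(\langle w,\chi''\rangle+\langle b,\chi\rangle\big)ds
\end{equation}
is a continuous martingale, null at $0$, with bracket $\sigma^2\int_0^t\langle w(1-w),\chi^2\rangle ds$. Here $b$ is a progressively measurable drift with $|b|\le Kw(1-w)$. The solutions $u$ of (\ref{eq}) are the admissible processes with $b=f(u)$, and $1-u$ is admissible too.

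The coefficients being bounded, the laws of the solutions are tight in $C((0,+\infty)\times\R)$. Uniqueness in law then gives the strong Markov property, the invariance under translations and reflections, and the continuity of the law with respect to $u_0\in\U$.

\begin{lem}\label{comp}
$a)$ Two solutions with ordered initial conditions and ordered reactions can be built on one filtered space so that $u\le u'$. If the reactions are equal, then $u'-u$ is admissible.\par
$b)$ For $t>0$ and intervals $J_1,\dots,J_n$, one has $\PP(u(t)=0\hbox{ on }\bigcup J_i)\ge\prod\PP(u(t)=0\hbox{ on }J_i)$.\par
$c)$ Let $u^1,\dots,u^n$ be independent solutions with $u^i_0u^j_0=0$ for $i\ne j$. As long as $u^iu^j=0$ for all $i\ne j$, their sum coincides with a solution starting from $\sum u_0^i$. The same holds with the roles of the states $0$ and $1$ exchanged.
\end{lem}

\pf{Proof} We use a voter-type approximation, in the spirit of \cite{mt95}. Let $\tau>0$ be so small that $g(s)=s+\tau f(s)$ is a nondecreasing map of $[0,1]$ into itself. Cut $\R$ into cells of length $\sigma^2\tau$, let $A$ be the operator of averaging over cells, and let $U_{k,j}$ be independent and uniform on $[0,1]$. Define
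$$\omega_0=u_0,\qquad p_k=G_\tau\omega_k,\qquad\omega_{k+1}=\one_{\{U_{k,j}<g(Ap_k)\}}\ \hbox{ on the $j$-th cell}.$$
Given the past, the values of $n_k=\omega_{k+1}-g(Ap_k)$ on the cells are independent and centered, and
$$p_k=G_{(k+1)\tau}u_0+\sum_{i<k}G_{(k-i)\tau}\big[(Ap_i-p_i)+\tau f(Ap_i)+n_i\big].$$
Since $|p_i'|\le C\tau^{-1/2}$, the function $Ap_i-p_i$ is $O(\sqrt\tau)$. It has zero mean on each cell, so its image under $G_s$ is $O(\tau^{3/2}s^{-1/2})$. These terms therefore contribute $O(\sqrt\tau)$ on bounded time intervals. The noise term at $z=(k\tau,x)$ is a weighted sum of bounded martingale differences. The squared differences of the weights at two points $z,z'$ add up to at most $C|z-z'|^{1/2}$. By Azuma's inequality and Kolmogorov's criterion, $p$, interpolated linearly in time, is tight in $C((0,+\infty)\times\R)$ as $\tau\to0$.

The increments of $\langle\omega_k,\chi\rangle$ have conditional mean $\tau\langle p_k,\chi''\rangle+\tau\langle f(p_k),\chi\rangle+o(\tau)$ and conditional variance $\tau\sigma^2\langle p_k(1-p_k),\chi^2\rangle+o(\tau)$. Hence every limit solves (\ref{eq}).

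For a), run two schemes with the same $U_{k,j}$. They stay ordered. On each cell, $\omega'_{k+1}-\omega_{k+1}$ is a Bernoulli variable with parameter $g(Ap'_k)-g(Ap_k)$, so the limit $w=u'-u$ has the required bracket. Its drift satisfies $|f(u')-f(u)|\le{\rm Lip}(f)\min(w,1-w)\le Kw(1-w)$, where the bound by $1-w$ comes from $f(0)=f(1)=0$.

For b), $p_k$ is a monotone function of the $U_{k,j}$. Harris' inequality \cite{ha} applies to the variables $e^{-\langle p_k,\chi_i\rangle}$ with $\chi_i\ge0$. Let $\tau\to0$, and then let $\chi_i$ increase to $+\infty$ in the interior of $J_i$, with $\chi_i=0$ elsewhere.

For c), drifts and brackets add up as long as the products vanish. The sum thus solves the martingale problem up to a stopping time, and it can be continued as a solution afterwards.\qed

The proof of the next estimate follows Tribe's method for the compact support property \cite{tr} (see also \cite{mmr}). We need a bound which is linear in the initial mass and valid for random drifts.

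\begin{lem}\label{ext}
For each $t_0>0$, there is $C$ such that, for every admissible $w$, $x\in\R$ and $t\ge t_0$,
$$\PP\big(w\not\equiv0\hbox{ on }[t_0,t]\times[x-1,x+1]\big)\le Ce^{Vt}\int w_0(y)e^{-|x-y|}dy.$$
If $w_0=0$ on $[x-4,x+4]$, the same holds on $(0,t]\times[x-1,x+1]$. For fixed $K$ and $t_0$, the constant $C$ is $O(\sigma^{-2})$ as $\sigma\to0$.
\end{lem}

\pf{Proof} Let $x=0$, $m=\int w_0e^{-|y|}dy$ and $t_0\le1$, with $t_0=0$ in the second case. We first take $t=2$. Put $t_1=t_0/2$ and $\Sigma=[t_1,2]\times[-3,3]$. In both cases, $G_sw_0(y)\le Cm$ on $\Sigma$. Since $b\le Kw$,
$$w(s,y)\le e^{Ks}G_sw_0(y)+\mathcal N(s,y),\qquad\E\,w(s,y)\le e^{Ks}G_sw_0(y),$$
where $\mathcal N$ is the stochastic convolution of the noise of $w$ with the kernel $e^{Ks}G_s$. Let $D$ be the difference of the kernels defining $\mathcal N(z)$ and $\mathcal N(z')$, for $z,z'\in\Sigma$. Then $\iint D^2\le C|z-z'|^{1/2}$, and $\iint D^2\,\E w\le Cm$ because $G_s^2\le Cs^{-1/2}G_s$. The inequalities of Burkholder and H\"older, with $w^6\le w$, give
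$$\E|\mathcal N(z)-\mathcal N(z')|^{12}\le C\Big(\iint D^2\Big)^5\iint D^2\,\E w\le C|z-z'|^{5/2}m.$$
Likewise $\E|\mathcal N(z)|^{12}\le Cm$. Kolmogorov's criterion yields $\E\sup_\Sigma|\mathcal N|^{12}\le Cm$. Let $\varrho$ be the first time $s\ge t_1$ at which $w(s)\ge1/2$ somewhere in $[-3,3]$. It follows that $\PP(\varrho\le2)\le Cm$.

Let now $\zeta$ be a smooth cut-off function, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. For $0<\eta\le1$, set
$$\phi(s,y)=\frac{a\,\zeta(y)}{\eta+(|y|-1)_+^2+(t_0-s)_+},\qquad a=\frac{4(9+3K)}{\sigma^2}.$$
This function is Lipschitz in $s$ and $C^{1,1}$ in $y$, so it can be used as a test function. A direct computation gives, almost everywhere,
$$\phi_s+\phi_{yy}+K\phi\le\frac{\sigma^2}{4}\phi^2+Ca\,\one_{[-3,3]}(y).$$
Before time $\varrho$, one has $w(1-w)\ge w/2$ on the support of $\phi$. By It\^o's formula,
$$1-e^{-\langle w(s),\phi(s)\rangle}-Ca\int_{t_1}^s\langle w,\one_{[-3,3]}\rangle\,ds',$$
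stopped at $\varrho$, is a supermartingale for $s\ge t_1$. Moreover $\E\langle w(t_1),\phi(t_1)\rangle\le Cam$, uniformly in $\eta$. Hence $\langle w(s),\phi(s)\rangle$ reaches $1$ before time $\varrho\wedge2$ with probability at most $Cam$. As $\eta\downarrow0$, $\phi$ increases to $+\infty$ on $[t_0,2]\times[-1,1]$. This proves the lemma for $t=2$, with the stated dependence on $\sigma$.

Finally, $G_se^{-|\cdot|}\le e^se^{-|\cdot|}$, whence $\E\langle w(k),e^{-|\cdot|}\rangle\le e^{Vk}m$. Apply the above with $t_0=1$ from each integer time $k$, and sum over $k$.\qed

Summing over $x$, we get three consequences for admissible processes. First, if $w_0=0$ on an interval $(x_1,x_2)$, possibly unbounded, then for all $t,r>0$,
\begin{equation}\label{speed}
\PP\big(w\not\equiv0\hbox{ on }(0,t]\times[x_1+Vt+r,\,x_2-Vt-r]\big)\le Ce^{-r}.
\end{equation}
Second, for $t>0$,
\begin{equation}\label{lin}
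\PP(w(t)\not\equiv0)\le C_t\,|w_0|.
\end{equation}
Third, if $w_0\le\eta$ and $w_0=0$ on an interval $J$, then for $t\ge1$,
\begin{equation}\label{edge}
\PP(w(t)\not\equiv0\hbox{ on }J)\le C_t\,\eta.
\end{equation}

We shall also use two classical facts on the law $\QQ$ of the neutral equation, in which $f=0$. The first one is Shiga's duality \cite{sh}:
\begin{equation}\label{dual}
\E_\QQ\prod_{i}u(t,x_i)=\E\prod_{j}u_0(X_j(t)).
\end{equation}
Here the $X_j(t)$ are the remaining particles of a system of Brownian motions which start from the $x_i$ and coalesce pairwise at a rate proportional to their intersection local time.

The second one is the Dawson-Girsanov theorem (\cite{da}, see \cite[Section~2.2]{mmr}). If $|u_0|<+\infty$, the mass $M(t)=|u(t)|$ is a continuous semimartingale with drift $\int f(u)\,dx$ and bracket $\sigma^2\int_0^t\!\int u(1-u)$. The laws $\PP$ and $\QQ$ are equivalent up to time $t$, and their relative entropy satisfies
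\begin{equation}\label{ent}
H_t(\QQ|\PP)=\frac1{2\sigma^2}\,\E_\QQ\int_0^t\!\!\int\frac{f(u)^2}{u(1-u)}\le\frac{K^2t\,|u_0|}{2\sigma^2}.
\end{equation}

\section{Growth of colonies}\label{sec3}

This section leads to Theorem~\ref{th1}. We say that $u(t)$ has a {\sl colony} of radius $\ell$ centered at $y$ if $u(t)=1$ on $[y-\ell,y+\ell]$. The main step is to show that a population either dies quickly or founds a large colony. The use of edge speeds and of a restart argument is borrowed from the theory of the contact process \cite{du}.

\begin{lem}\label{ld}
Assume $(\ref{hypf})$ and let $u_0=\one_{(-\infty,0]}$. Then $v_+=\inf_{t>0}\E R(t)/t\le V$ and $v_-=\sup_{t>0}\E L(t)/t$. For each $\eps>0$ and all $r\ge0$,
$$\PP\big((v_--\eps)t-r\le L(t)\le R(t)\le(v_++\eps)t+r\hbox{ for all }t>0\big)\ge1-Ce^{-cr}.$$
\end{lem}

\pf{Proof} By (\ref{speed}), $\sup_{t\le T}R(t)$ and $\sup_{t\le T}(-L(t))$ have exponential tails, and $v':=\inf_t\E R(t)/t$ belongs to $[-V,V]$. Choose $T$ with $\E R(T)<(v'+\eps)T$, and then $\gamma>0$ so small that $\rho=\E\,e^{\gamma(R(T)-(v'+\eps)T)}<1$. Since $u(kT)\le\one_{(-\infty,R(kT)]}$, comparison and the Markov property give
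$$\E\sup_{kT<t\le(k+1)T}e^{\gamma(R(t)-(v'+\eps)t)}\le C\rho^k.$$
Summing over $k$, we get the bound on $R$ with $v'$ in place of $v_+$. In particular $\E(R(t)/t-v')_+\to0$. Since $\E R(t)/t\ge v'$, it follows that $R(t)/t\to v'$ in $L^1$, and so $v'=v_+$. The argument for $L$ is symmetric.\qed

From now on, and until the end of Section~\ref{sec5}, we assume (\ref{inv}). We set $\beta=v_-/4$.

\begin{lem}\label{int}
Let $0<\eps<v_-$ and $0\le r<\ell$. Each of the following holds with probability at least $1-Ce^{-cr}$.\par
$a)$ If $u_0=1$ on $[-\ell,\ell]$, then $u(t,x)=1$ whenever $t>0$ and $|x|\le\ell-r+(v_--\eps)t$.\par
$b)$ If $u_0=0$ on $[-\ell,\ell]$, then $u(t,x)=0$ whenever $t>0$ and $|x|\le\ell-r-(v_++\eps)t$.
\end{lem}

\pf{Proof} By comparison, we may take $u_0=\one_{[-\ell,\ell]}$ in a), and $u_0=1-\one_{[-\ell,\ell]}$ in b). Glue two independent solutions with Heaviside data by Lemma~\ref{comp}~c). On the events of Lemma~\ref{ld}, their interfaces do not meet as long as the stated range of $x$ is not empty.\qed

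\begin{lem}\label{nuc}
For all $\ell,m>0$, there are an integer $T$ and $p>0$ such that, if $m\le|u_0|<+\infty$, then $u(T)$ has a colony of radius $\ell$ with probability at least $p$.
\end{lem}

\pf{Proof} We may assume that $|u_0|=m$. We first work under $\QQ$. By (\ref{dual}),
$$\int\E_\QQ\big[u(t,x)(1-u(t,x+z))\big]dx\le m\,q_t(z),$$
where $q_t(z)$ is the probability that two particles starting at distance $|z|$ have not coalesced by time $t$. By recurrence, $q_t(z)\to0$ as $t\to+\infty$. Lemma~\ref{ext}, applied to $1-u$, gives
$$\QQ\big(u(t+1)\not\equiv1\hbox{ on }[x-\ell,x+\ell]\,\big|\,\F_t\big)\le C_\ell\int(1-u(t,x+z))e^{-|z|}dz.$$
Let $\mathcal A$ be the event that $u(t+1)$ has a colony of radius $\ell$. Multiplying by $u(t,x)$ and integrating, we find
$$\E_\QQ[M(t);\mathcal A^c]\le C_\ell\,m\int q_t(z)e^{-|z|}dz\le\frac m2$$
for some large integer $t$. Now $\E_\QQ M(t)=m$ and $\E_\QQ M(t)^2\le m^2+\sigma^2mt$. The Cauchy-Schwarz inequality gives $\QQ(\mathcal A)\ge m/(4m+4\sigma^2t)$. We conclude with (\ref{ent}) and the entropy inequality $\QQ(\mathcal A)\ln(1/\PP(\mathcal A))\le H_{t+1}(\QQ|\PP)+\ln2$.\qed

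\begin{prop}\label{dich}
For all integrable $u_0$ and all $t>0$,
\begin{equation}\label{d1}
\PP\big(u(t)\not\equiv0\hbox{ and $u(t)$ has no colony of radius }\beta t\big)\le Ce^{-ct},
\end{equation}
\begin{equation}\label{d2}
h(u_0)-Ce^{-ct}\le\PP(u(t)\equiv0)\le h(u_0).
\end{equation}
Moreover, almost surely, either $u$ dies out or $M(t)\to+\infty$.
\end{prop}

\pf{Proof} Suppose that, at a stopping time $S$, there is a colony of radius $\ell$ centered at $y$. Let $\zeta$ be the first integer $n\ge1$ such that $u\not\equiv1$ on
$$\{(t,x):\ S<t\le S+n,\ |x-y|\le1+2\beta(t-S)\}.$$
By Lemma~\ref{int}~a), we can fix $\ell$ so large that $\PP(\zeta=+\infty\,|\,\F_S)\ge1/2$. On $\{\zeta>n\}$, there is a colony of radius $1+2\beta n$ at time $S+n$. Apply Lemma~\ref{int}~a) to it, with speed $3\beta$ and $r=\beta n$. Since $1+\beta n+3\beta t\ge1+2\beta(n+t)$ for $t\ge n$, we obtain
\begin{equation}\label{late}
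\PP(2n<\zeta<+\infty\,|\,\F_S)\le Ce^{-cn}.
\end{equation}

By (\ref{lin}), there is $m>0$ such that a population of mass at most $m$ dies in unit time with probability at least $1/2$. Let $T$ and $p$ be given by Lemma~\ref{nuc}. We perform successive trials, the first one at time $0$. A trial starting at time $S$ goes as follows.
\begin{itemize}
\item If $M(S)\le m$, it succeeds if $u(S+1)\equiv0$, and it fails at time $S+1$ otherwise.
\item If $M(S)>m$ and $u(S+T)$ has no colony of radius $\ell$, it fails at time $S+T$.
\item In the remaining case, we pick the leftmost such colony. The trial succeeds if $\zeta=+\infty$, and it fails at time $S+T+\zeta$ otherwise.
\end{itemize}
A new trial starts at each failure. Given the past, a trial succeeds with probability at least $p/2$. By (\ref{late}), its duration $D$ satisfies $\E[e^{\gamma D};\hbox{failure}\,|\,\F_S]\le1-p/4$ for some small $\gamma>0$. The starting time $S^*$ of the successful trial therefore satisfies $\E e^{\gamma S^*}\le C$.

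If $S^*+T\le t/2$, then either $u(t)\equiv0$, or $u$ survives forever and has a colony of radius $\beta t'$ at all times $t'\ge t$. All the claims follow.\qed

\begin{prop}\label{equal}
One has $v_-=v_+$.
\end{prop}

\pf{Proof} Let $u_0=\one_{(-\infty,0]}$ and fix $a\in(0,v_+)$. Choose $\eta>0$ with $2\beta(1-a/v_+-\eta)>5V\eta$, and set $t_1=at/v_+$ and $s=\eta t$. All the assertions below hold with probability tending to $1$ as $t\to+\infty$.

Let $u'\le u(t_1+\cdot)$ be the solution starting from $u(t_1)\one_{[at-2Vs,+\infty)}$. By (\ref{speed}), applied to the difference and to $u'$, one has $u'(s)=u(t_1+s)$ on $[at,+\infty)$ and $u'(s)=0$ on $(-\infty,at-4Vs]$. Moreover $at<R(t_1+s)<at+2Vs$. Hence $u'(s)$ is not zero, and it is supported within distance $4Vs$ of $at$. By (\ref{d1}), it has a colony of radius $\beta s$, and so does $u(t_1+s)$. By Lemma~\ref{int}~a), this colony has radius at least $2\beta(t-t_1-s)>5Vs$ at time $t$. Thus $u(t)=1$ on $[(a-V\eta)t,(a+V\eta)t]$.

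For small $\eps>0$, finitely many of the intervals $(a-V\eta,a+V\eta)$ cover $[v_-/2,v_+-\eps]$. Since $L(t)\ge v_-t/2$, we get $L(t)\ge(v_+-\eps)t$. So $v_-\ge v_+$.\qed

\pf{Proof of Theorem~\ref{th1}} Set $s=\eps t/(8V)\le t/2$. Each step below fails with probability at most $Cke^{-ct}$.

For the lower bound, let $u'\le u$ start from $\vp=u_0\one_{B_{(v+\eps)t}}$. By (\ref{d2}), $u'(s)\equiv0$ with probability at least $h(\vp)-Ce^{-cs}$. By (\ref{speed}) with $r=Vs$, the difference $u(s)-u'(s)$ vanishes within distance $(v+3\eps/4)t$ of each point of $B$. When both events occur, apply Lemma~\ref{int}~b) from time $s$, with speed $v+\eps/4$ and $r=\eps t/4$. It shows that all points of $B$ are vacant at time $t$.

The middle inequality is obvious. For the upper bound, let $u'\le u$ start from $\vp=u_0\one_{B_{(v-\eps)t}}$. By Proposition~\ref{dich}, $u'(s)$ has a colony of radius $\beta s$ with probability at least $1-h(\vp)-Ce^{-cs}$. By (\ref{speed}), its center lies within distance $(v-3\eps/4)t$ of some $x\in B$. By Lemma~\ref{int}~a) with $r=\beta s/2$, the corresponding colony of $u$ has radius at least $(v-\eps/4)(t-s)\ge(v-3\eps/8)t$ at all times after $t$. Hence $x$ is occupied.\qed

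\section{The extinction probability}\label{sec4}

We now prove Theorem~\ref{th2}. The function $h$ is nonincreasing, and $h(u(t))$ is a martingale. We first show that distant populations die almost independently, with an error which does not deteriorate with their number. We then compute the survival probability of a small sparse population.

\begin{lem}\label{kill}
Let $u^1,\dots,u^n$ be independent solutions whose integrable data $\vp_i$ are supported in disjoint closed intervals $D_i$. Let $\hat u^i(t)=u^i(t)$ if $u^i$ vanishes outside $D_i$ up to time $t$, and $\hat u^i(t)=0$ otherwise. Then $h(\sum\vp_i)\le\E\,h(\sum\hat u^i(t))$.
\end{lem}

\pf{Proof} Let $\varrho$ be the first time at which some $u^i$ leaves $D_i$. By Lemma~\ref{comp}~c), $h(\sum\vp_i)=\E\,h(\sum u^i(\varrho\wedge t))$. If $\varrho<t$, delete the populations which leave at time $\varrho$. This can only increase $h$. We conclude by the strong Markov property and induction on $n$.\qed

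\begin{lem}\label{sparse}
There are $\lambda,\ell_0,D>0$ with the following property. If $\ell\ge\ell_0$ and $\vp$ has $N$ colonies of radius $\ell$ whose centers are at least $D\ell$ apart, then $h(\vp)\le e^{-N(\lambda\ell-1)}$.
\end{lem}

\pf{Proof} Let $D=3+3V/v$. Consider the solution starting from $\one_{[-\ell,\ell]}$. By Lemma~\ref{int}~a) and (\ref{speed}), the following hold except with probability $Ce^{-c\ell}$: it survives, it equals $1$ on $[-2\ell,2\ell]$ at time $3\ell/v$, and it stays in $[-(D-1)\ell,(D-1)\ell]$ until then. Take $\lambda=c/4$, and $\ell_0\ge1/\lambda$ such that $Ce^{-c\ell}\le e^{-2\lambda\ell}$ for $\ell\ge\ell_0$.

We argue by induction on $N$, for all $\ell\ge\ell_0$ at once. The case $N\le1$ is clear. For $N\ge2$, keep every second colony and erase everything else. There remain $N'=\lceil N/2\rceil<N$ colonies, at least $2D\ell$ apart. Use Lemma~\ref{kill} at time $3\ell/v$, and then the induction hypothesis for the radius $2\ell$. This gives
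$$h(\vp)\le\big(e^{1-2\lambda\ell}+e^{-2\lambda\ell}\big)^{N'}\le e^{-2N'(\lambda\ell-1)}\le e^{-N(\lambda\ell-1)}.$$\qed

\begin{lem}\label{indep}
For each $\delta>0$, there is an integer $\Delta$ such that $h(\sum\vp_i)\le\prod(h(\vp_i)+\delta)$ whenever $\vp_1,\dots,\vp_n$ are integrable and supported in intervals at mutual distances at least $\Delta$.
\end{lem}

\pf{Proof} Choose $T$ such that $\ell=\beta T\ge\ell_0$, $e^{1-\lambda\ell}\le\delta/3$, and the bound in (\ref{d1}) at time $T$ is at most $\delta/3$. By (\ref{speed}), choose $\Delta\ge3D\ell$ such that $u^i$ stays within distance $\Delta/3$ of its interval up to time $T$, except with probability $\delta/3$. With the notation of Lemma~\ref{kill}, the $\hat u^i(T)$ are independent. Each of them has a colony of radius $\ell$ with probability at least $1-h(\vp_i)-2\delta/3$, and these colonies are at least $D\ell$ apart. Lemmas~\ref{kill} and~\ref{sparse} give the result.\qed

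\pf{Proof of Theorem~\ref{th2}, part a)} Since $|f(u)|\le Ku(1-u)$ and $\theta=2K/\sigma^2$, It\^o's formula shows that $e^{-\theta M(t)}$ and $e^{\theta M(t)}$ are local submartingales. The first one is bounded. By Proposition~\ref{dich}, it converges to the indicator of extinction. Thus $h(\vp)\ge e^{-\theta|\vp|}$. In the logistic case, $e^{-2f'(0)M(t)/\sigma^2}$ is a martingale, which gives the exact formula quoted in Section~\ref{intro}.

By Lemmas~\ref{nuc} and~\ref{int}, there is $p>0$ such that $h(\vp)\le1-2p$ when $|\vp|\ge1$. Let $\Delta$ be given by Lemma~\ref{indep} with $\delta=p$. If $|\vp|\ge1$, cut from $\vp$ consecutive pieces of mass $1$, in number $\lfloor|\vp|\rfloor$. Each one occupies an interval of length at least $1$. Keeping one piece out of $\Delta+1$, we get
$$h(\vp)\le(1-p)^{|\vp|/(2\Delta+2)}.$$
If $|\vp|<1$, stop $e^{\theta M}$ when $M$ reaches $0$ or $1$. The value $1$ is reached with probability at least $(e^{\theta|\vp|}-1)/(e^\theta-1)$. Hence $-\ln h(\vp)\ge1-h(\vp)\ge c|\vp|$.\qed

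Set $\bar h=1-h$, so that $\bar h(\vp)\le\theta|\vp|$.

\begin{lem}\label{small}
The ratio $\bar h(\vp)/|\vp|$ has a limit $\kappa\in[\theta_0,\theta]$ as $|\vp|+\|\vp\|_\infty\to0$, $\vp\ne0$.
\end{lem}

\pf{Proof} The idea is to switch off the reaction during a short time $\tau$. The population seen from a typical individual then forgets the shape of $\vp$.

We begin with two continuity properties. By Lemma~\ref{comp}~a) and (\ref{lin}), one has $|\bar h(\vp)-\bar h(\psi)|\le C\|\vp-\psi\|_{L^1}$, first for ordered data, and then for all data by comparing with $\min(\vp,\psi)$. Next, write $w^r=w\one_{[-r,r]}$. The map $w\mapsto\bar h(w^r)$ is continuous on $\U$. Indeed, if $w_n\to w$ in $\U$, the solutions starting from $w_n^r$ converge in law at time $1$, locally uniformly. Their expected masses outside large intervals are uniformly small, so they converge in law in $L^1$. The claim follows, since $\bar h(u_0)=\E\,\bar h(u(1))$.

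Let $u_0=\vp$, $m=|\vp|$ and $\Phi=\bar h(u(\tau))\in[0,1]$. Then $\E\Phi=\bar h(\vp)\le\theta m$ and $\E_\QQ\Phi\le\theta\,\E_\QQ M(\tau)=\theta m$. The squared Hellinger distance is bounded by the entropy. So the Cauchy-Schwarz inequality and (\ref{ent}) give
\begin{equation}\label{hell}
|\bar h(\vp)-\E_\QQ\Phi|\le H_\tau(\QQ|\PP)^{1/2}\big(2\E\Phi^2+2\E_\QQ\Phi^2\big)^{1/2}\le C\sqrt\tau\,m.
\end{equation}

Define a probability measure $\mu_\vp$ on $\U$ by
$$\int F\,d\mu_\vp=\frac1m\,\E_\QQ\int u(\tau,x)\,F\big(u(\tau,x+\cdot)\big)\,dx.$$
By translation invariance and (\ref{lin}),
\begin{equation}\label{palm}
\frac{\E_\QQ\Phi}m=\int\frac{\bar h(w)}{|w|}\,d\mu_\vp(w),\qquad\int\frac{d\mu_\vp(w)}{|w|}=\frac{\QQ(u(\tau)\not\equiv0)}m\le C_\tau.
\end{equation}
Let $\pi(y_1,\dots,y_k)$ be the probability that the particles starting from $0,y_1,\dots,y_k$ have all coalesced by time $\tau$. By (\ref{dual}),
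$$0\le\int\prod_{i=1}^kw(y_i)\,d\mu_\vp(w)-\pi(y_1,\dots,y_k)\le\|\vp\|_\infty.$$
Integrate this against test functions and use the Stone-Weierstrass theorem. It follows that $\mu_\vp$ converges weakly on $\U$ as $\|\vp\|_\infty\to0$. For $k=1$, the integral in $y_1$ of the above difference is at most $m$. Therefore, with $d(w)=|w|-|w^r|$,
\begin{equation}\label{tail}
\int d(w)\,d\mu_\vp(w)\le m+\int_{|y|>r}\pi(y)\,dy,
\end{equation}
and $\pi$ is integrable since it has Gaussian tails.

For $a>0$, the function $F(w)=\bar h(w^r)/(|w^r|+a)$ is continuous on $\U$, and
$$\Big|\frac{\bar h(w)}{|w|}-F(w)\Big|\le C\min\Big(1,\frac{a+d(w)}{|w|}\Big)\le C\Big(\frac{a+d(w)}{|w|}\Big)^{1/2}.$$
Combining this with (\ref{hell})--(\ref{tail}) and the Cauchy-Schwarz inequality, we get
$$\Big|\frac{\bar h(\vp)}{|\vp|}-\int F\,d\mu_\vp\Big|\le C\sqrt\tau+C_\tau\Big(a+m+\int_{|y|>r}\pi\Big)^{1/2}.$$
The integral $\int F\,d\mu_\vp$ converges as $|\vp|+\|\vp\|_\infty\to0$. Letting then $a\to0$ and $r\to+\infty$, we see that the upper and lower limits of $\bar h(\vp)/|\vp|$ differ by at most $2C\sqrt\tau$. Since $\tau$ is arbitrary, they are equal. The bounds on $\kappa$ come from part~a).\qed

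\pf{Proof of Theorem~\ref{th2}, part b)} Let $\delta>0$ be small. By Lemma~\ref{small}, there is $m\in(0,\delta)$ such that
$$\big|\bar h(\psi)-\kappa|\psi|\big|\le\delta|\psi|\quad\hbox{whenever }|\psi|\le m\hbox{ and }\psi\le m.$$
Let $\vp\le\eta\le m$. If $|\vp|\le m$, then $-\ln h(\vp)=(\kappa+O(\delta))|\vp|$. Otherwise, cut $\R$ into intervals $J_1,\dots,J_n$ such that $\vp_i=\vp\one_{J_i}$ has mass $m_i\in[m/2,m]$.

Compare the solution $u$ starting from $\vp$ with the one starting from $\vp_i$. By (\ref{d2}) and (\ref{edge}),
$$\PP(u(T)=0\hbox{ on }J_i)\ge h(\vp_i)-Ce^{-cT}-C_T\,\eta\ge1-(\kappa+2\delta)m_i,$$
if $T$ is large and then $\eta$ is small, depending only on $\delta$ and $m$. Lemma~\ref{comp}~b) yields
$$h(\vp)\ge\PP(u(T)\equiv0)\ge\prod_i\big(1-(\kappa+2\delta)m_i\big).$$
Conversely, let $\Delta$ be given by Lemma~\ref{indep} for the error $\delta m/4$. For $i<n$, erase the part of $\vp_i$ lying within distance $\Delta$ of the right end of $J_i$. Its mass is at most $\Delta\eta$. For small $\eta$, we get
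$$h(\vp)\le\prod_i\big(1-(\kappa-\delta)(m_i-\Delta\eta)+\delta m/4\big)\le\prod_i\big(1-(\kappa-2\delta)m_i\big).$$
Since $m_i\le\delta$, both products are equal to $e^{-(\kappa+O(\delta))|\vp|}$, uniformly in $n$.\qed

\section{Motion of the level sets}\label{sec5}

Theorems~\ref{th3} and~\ref{th4} now reduce to computations on the intervals covered by the colonies. In this section, the constants may depend on $u_0$.

\pf{Proof of Theorem~\ref{th3}} a) Lemma~\ref{ext} and the Borel-Cantelli lemma give $R(1)<+\infty$ almost surely. Hence $\limsup R(t)/t\le v$ by Lemma~\ref{ld}. Conversely, let $\vp=u_0\one_{[-j,0]}$. With probability at least $1-h(\vp)-Ce^{-cn}$, $u(n)$ has a colony of radius $\beta n$ which then grows forever at speed at least $v-\eps$. This follows from Proposition~\ref{dich} and Lemma~\ref{int}. Let $n\to+\infty$, and then $j\to+\infty$, so that $h(\vp)\to0$. We get $\liminf X(t)/t\ge v$ almost surely.

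b) Fix $y$, and compare $u$ with the solution starting from $\vp=u_0\one_{[y+Vt+r,\,j]}$. By (\ref{speed}), $\PP(R(t)\le y)\le h(\vp)+Ce^{-r}$. Let $j\to+\infty$ and then $r\to+\infty$.

c) Take $\eps=v/2$. Under (\ref{crit}), for each $z\ge0$, the mass of $u_0$ in $[(z-v/2)t,(z+v/2)t]$ tends to $+\infty$. By Theorems~\ref{th1} and~\ref{th2}, the point $zt$ is occupied with probability tending to $1$. A finite covering shows that $X(t)/t\to+\infty$ in probability, and $Y\ge X$.

If (\ref{crit}) fails, there are $\delta>0$ and $x_n\to+\infty$ such that the mass of $u_0$ in $[x_n,(1+\delta)x_n]$ stays bounded. The point $(1+\delta/2)x_n$ is then vacant at time $t_n=\delta x_n/(4v)$ with probability bounded away from $0$. So neither $Y(t_n)/t_n$ nor $X(t_n)/t_n$ tends to $+\infty$ in probability.

d) Let $\mathcal C_r=\mathcal P+[-r,r]$, let $0<\gamma\le1$, and let $B\subset[0,+\infty)$ be finite. Apply Theorems~\ref{th1} and~\ref{th2} to the set $tB$ at time $\gamma t$. Let $t\to+\infty$, and then $\eps\to0$. Both bounds in Theorem~\ref{th1} tend to
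$$\exp\Big(-\kappa a\int_{B_{\gamma v}\cap(0,+\infty)}\frac{dy}y\Big)=\PP(B\cap\mathcal C_{\gamma v}=\emptyset).$$
When the integral diverges, it suffices to use the upper bound and the monotonicity of $h$. In this limit, each point of $tB$ is thus vacant or occupied with probability tending to $1$. By inclusion-exclusion, the probability that all points of $tB$ are occupied tends to $\PP(B\subset\mathcal C_{\gamma v})$, and so does the probability that none is vacant.

Fix $z>0$. Taking $\gamma=1$ and letting $B$ become dense in $[0,z]$, we get
$$\limsup_{t\to+\infty}\PP(Y(t)>zt)\le\PP([0,z]\subset\mathcal C_v).$$
Take now $\gamma<1$, and let $B$ be a grid of $[0,z]$ with mesh at most $(1-\gamma)v/4$. Suppose that all points of $tB$ are occupied at time $\gamma t$. Then $X(t)>zt$ with probability tending to $1$, by Lemma~\ref{int}~a). Hence
$$\liminf_{t\to+\infty}\PP(X(t)>zt)\ge\PP([0,z]\subset\mathcal C_{\gamma v}).$$
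Almost surely, no gap of $\mathcal P$ has length $2v$, and $z\pm v\notin\mathcal P$. So, as $\gamma\uparrow1$, the last probability tends to $\PP([0,z]\subset\mathcal C_v)=\PP(Z>z)$.\qed

\pf{Proof of Theorem~\ref{th4}} The function $\xi$ is nondecreasing. Set
$$\Lambda=\Lambda(t)=\ln\frac{\xi(t)}t,\qquad\rho=\frac{\Lambda}{2\kappa vt}.$$
Since $x\,u_0(x)\to+\infty$, we have $\Lambda\to+\infty$. Since $u_0\to0$, we have $\Lambda=o(t)$, that is $\rho\to0$. Let $u_0$ be nonincreasing on $[x_0,+\infty)$, with $x_0\ge0$. For large $t$, the definition of $\xi$ gives $u_0\ge\rho$ on $[x_0,\xi(t))$ and $u_0\le\rho$ on $(\xi(t),+\infty)$.

Fix a small $\delta>0$. We claim that, for large $t$, each of the following holds with probability at least $1-Ce^{-c\Lambda}$:
\begin{equation}\label{low}
u=1\ \hbox{ on }[(1+\delta)t,+\infty)\times[0,(1-\delta)\xi(t)],
\end{equation}
\begin{equation}\label{up}
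u(\cdot,x)=0\ \hbox{ on }[t/2,(1-\delta)t]\quad\hbox{for some }x\in[0,(1+\delta)\xi(t)].
\end{equation}
We use Theorem~\ref{th1} with a parameter $\eps'$ which is small compared to $\delta v$.

For (\ref{low}), take a grid of $[0,(1-\delta)\xi(t)]$ with mesh $\eps't/4$. It has at most $Ce^\Lambda$ points, and it suffices that they are all occupied at time $(1+\delta)t$. Consider the window of radius $(v-\eps')(1+\delta)t$ around a grid point. Except for a bounded number of points near the origin, it lies in $[x_0,\xi(t))$. By Theorems~\ref{th1} and~\ref{th2}~b), such a point fails to be occupied with probability at most
$$e^{-(\kappa+o(1))\,2(v-\eps')(1+\delta)t\rho}+Ce^{-ct}\le2e^{-(1+\delta/2)\Lambda}.$$
For the points near the origin, at least a third of the window lies in $[x_0,\xi(t))$, which gives the bound $2e^{-\Lambda/3}$. Summing over the grid proves (\ref{low}).

For (\ref{up}), choose points $x_1,\dots,x_n$ in $[\xi(t)+4Vt,(1+\delta)\xi(t)]$, at least $12Vt$ apart, with $ce^\Lambda\le n\le e^\Lambda$. Let $u^i$ be independent solutions starting from $\vp_i=u_0\one_{[x_i-3Vt,\,x_i+3Vt]}$. Since $\vp_i\le\rho$, Theorems~\ref{th1} and~\ref{th2}~b) show that $x_i$ is vacant for $u^i$ at time $(1-\delta)t$ with probability at least $e^{-(1-\delta/2)\Lambda}$.

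By (\ref{speed}), the following hold except with probability $Cne^{-t}$. The solution $u$ agrees with the solution starting from $\sum\vp_i$ on each $(0,t]\times[x_i-Vt,x_i+Vt]$. Each $u^i$ stays within distance $5Vt$ of $x_i$ up to time $t$, so that Lemma~\ref{comp}~c) applies. The probability that no $x_i$ is vacant for $u$ is therefore at most
$$\exp\big(-n\,e^{-(1-\delta/2)\Lambda}\big)+Cne^{-t}\le Ce^{-c\Lambda}.$$
This proves (\ref{up}).

Let now $t_k=(1+\delta)^k$. If (\ref{low}) holds for $t_k$ and (\ref{up}) holds for $t_{k+4}$, then, for all $t\in[t_{k+1},t_{k+2}]$,
$$(1-\delta)\,\xi\big((1+\delta)^{-2}t\big)\le X(t)\le Y(t)\le(1+\delta)\,\xi\big((1+\delta)^3t\big).$$
For small $\delta$, this gives (\ref{loc}) with probability tending to $1$. If $u_0(x)\ge x^{-\alpha}$ for large $x$ with $\alpha<1$, then $\Lambda(t)\ge c\ln t$. Hence $\sum_ke^{-c\Lambda(t_k)}<+\infty$, and the Borel-Cantelli lemma gives the almost sure statement.\qed

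\pf{Proof of Corollary~\ref{cor}} The function $u_0$ lies below a nonincreasing function which tends to $0$ at $+\infty$ and exceeds $x^{-1/2}$ for large $x$. Raising the initial condition can only increase $Y$. Apply Theorem~\ref{th4}, and recall that $\ln\xi(t)=o(t)$.\qed

\section{The invasion property}\label{sec6}

It remains to check (\ref{inv}) in the three announced cases. We use Section~\ref{sec2} and Lemma~\ref{ld}, which do not rely on it.

\pf{Proof of Proposition~\ref{pinv}} b) We use \cite[Theorem~1.2]{mmr}. For every $f$ satisfying (\ref{hypf}), it states that $\sigma^2v_+$ converges as $\sigma\to+\infty$ to the finite quantity $\E\int f(w(x))dx$, up to a positive factor due to the normalization of the diffusion. Here $w$ is the stationary interface of the neutral equation, a random continuous function joining $1$ to $0$.

Applying this to $1-u(t,-x)$, we see that $\sigma^2v_-$ converges to the same multiple of $\E\int f(1-w)$. Since $v_-\le v_+$, one has $\E\int f(1-w)\le\E\int f(w)$. The same holds for $-f$, so these two quantities are equal. The limit of $\sigma^2v_-$ is thus a positive multiple of $\E\int(f(w)+f(1-w))$, which is positive.

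a) A parabolic change of scale turns the pair $(\eps f,\sigma)$ into $(f,\sigma\eps^{-1/4})$. By b), condition (\ref{inv}) holds for $(\eps f,\sigma)$ when $\eps$ is small. Since $f\ge\eps f$, it holds for $(f,\sigma)$ by comparison.

c) Here the constants do not depend on $\sigma\le1$. Choose $\delta,k>0$ such that $f(s)\ge k(1-s)$ on $[1-2\delta,1]$. Let $z$ solve the deterministic equation with initial condition $(1-\delta)\one_{(-\infty,0]}$. By \cite{fm}, $z$ converges uniformly to a front with positive speed. So there are $T_0,A>0$ such that
$$z(T_0,\cdot)\ge1-\delta/2\ \hbox{ on }(-\infty,1],\qquad z\ge1-3\delta/2\ \hbox{ on }[0,T_0]\times(-\infty,-A].$$
Let $u_0=\one_{(-\infty,0]}$ and $T=T_0\lceil1/\sigma\rceil$. Let $z_j$ be the deterministic solution starting from $u(jT_0)$. The stochastic convolution has size $\sigma$. Gronwall's lemma, in the supremum norm with weight $e^{-|x-n|}$, therefore gives
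$$\E\sup_{t\le T_0,\ |x-n|\le1}|u(jT_0+t,x)-z_j(t,x)|^4\le C\sigma^4$$
for all $j$ and $n$. With probability tending to $1$ as $\sigma\to0$, these differences are then at most $\delta/2$ for all $j<T/T_0$ and $|x|\le\sigma^{-2}$. By (\ref{speed}), also with probability tending to $1$, $u=1$ on $(0,T+1]\times(-\infty,-\sigma^{-2}]$. On these events, induction on $j$ shows that $u(jT_0)\ge1-\delta$ on $(-\infty,j]$, and that
\begin{equation}\label{good}
u(t,x)\ge1-2\delta\quad\hbox{for }t\le T\hbox{ and }x\le t/T_0-A-1.
\end{equation}

Let $\mathcal G$ be the event (\ref{good}). Until (\ref{good}) is first violated, the drift of $w=1-u$ is at most $-kw+(k+K)\one_{\{x>t/T_0-A-1\}}$. Use the test function $e^{-k(T-t)}G_{T-t}(x-\cdot)$ and stop at that time. For $x\le T/(2T_0)$, this gives
$$\E[w(T,x);\mathcal G]\le e^{-kT}+(k+K)\int_0^Te^{-k(T-t)}G_{T-t}\one_{(t/T_0-A-1,+\infty)}(x)\,dt\le Ce^{-cT}.$$
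By Lemma~\ref{ext}, the probability that $\mathcal G$ occurs and $w(T+1)\not\equiv0$ on $[-\sigma^{-2},T/(4T_0)]$ is at most $C\sigma^{-4}e^{-cT}$. Hence $L(T+1)\ge T/(4T_0)$ with probability tending to $1$. On the other hand, (\ref{speed}) gives $\PP(L(T+1)<-V(T+1)-r)\le C\sigma^{-2}e^{-r}$. It follows that $\E L(T+1)>0$ for small $\sigma$, and $v_->0$ by Lemma~\ref{ld}.\qed

\end{document}
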